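# A short proof of the boundary gradient estimate for the Stokes system with the Navier condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liang and Tsai proved that a very weak solution of the non-stationary Stokes system with the Navier condition on a flat boundary is a weak solution, and satisfies a local gradient estimate with no pressure term. We deduce their theorem from the standard interior estimate by elementary calculus. One explicit test field gives the solution a boundary value. The friction then becomes part of the external stress, and reflection removes the boundary. The same test field yields the weak formulation. The proof works in every dimension and for every constant friction matrix.

## 1. Introduction

### 1.1 The theorem

Let $n\ge2$. Write $x=(x',x_n)$, and likewise $v=(v',v_n)$ for vectors. For $\frac12\le R\le1$ let
$$
Q_R=\{|x'|<R,\ |x_n|<R,\ -R^2<t<0\},\qquad Q_R^+=Q_R\cap\{x_n>0\},\qquad \Sigma_R=Q_R\cap\{x_n=0\}.
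$$
We consider the Stokes system with the Navier boundary condition,
$$
\begin{aligned}
&\partial_tu-\Delta u+\nabla\pi=f+\operatorname{div}F,\qquad \operatorname{div}u=0 &&\text{in }Q_R^+,\\
&u_n=0,\qquad \partial_nu_i+F_{in}=(\alpha u')_i\quad(i<n) &&\text{on }\Sigma_R .
\end{aligned}
$$
Here $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}F)_i=\sum_j\partial_jF_{ij}$. The friction $\alpha$ is a constant real $(n-1)\times(n-1)$ matrix, which the reader may take to be a scalar.

Let $\mathcal T_R$ be the space of divergence-free fields $\Phi\in C_c^\infty(Q_R^+\cup\Sigma_R)$ with $\Phi_n=0$ on $\Sigma_R$. For $u,f,F\in L^1(Q_R^+)$ and $\Phi\in\mathcal T_R$ put
$$
L(\Phi)=\int_{Q_R^+}u\cdot(\partial_t+\Delta)\Phi+f\cdot\Phi-F:\nabla\Phi,
\qquad
B\Phi=(\alpha^T\Phi'-\partial_n\Phi')\big|_{\Sigma_R}.
$$
We call $u$ a **very weak solution** in $Q_R^+$ if
$$
\int_{Q_R^+}u\cdot\nabla\psi=0\quad\text{for all }\psi\in C_c^\infty(Q_R^+\cup\Sigma_R),\tag{1}
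$$
$$
L(\Phi)=0\quad\text{for all }\Phi\in\mathcal T_R\text{ with }B\Phi=0.\tag{2}
$$
We call $u$ a **weak solution** in $Q_R^+$ if $\nabla u\in L^1(Q_R^+)$, $\operatorname{div}u=0$, $u_n|_{\Sigma_R}=0$, and
$$
W(\Phi):=\int_{Q_R^+}u\cdot\partial_t\Phi+f\cdot\Phi-(\nabla u+F):\nabla\Phi=\int_{\Sigma_R}\alpha u'\cdot\Phi'\tag{3}
$$
for all divergence-free $\Phi\in C_c^1(Q_R^+\cup\Sigma_R)$ with $\Phi_n=0$ on $\Sigma_R$.

These are Definitions 2.2 and 2.3 of [CLT1], except that (1) and (2) use only smooth test functions. This can only weaken the hypothesis of the theorem.

Fix $1<q,r<\infty$, with conjugate exponents $q',r'$. Write $L^{q,r}=L^r_tL^q_x$, and let $\|\cdot\|_A$ be the $L^{q,r}$ norm on a set $A$. Put $q_*=\max\{1,\frac{nq}{n+q}\}$ if $q\ne\frac n{n-1}$. If $q=\frac n{n-1}$, let $q_*$ be any fixed number in $(1,q]$. In every case the Sobolev embedding gives
$$
W^{1,q'}(\mathbb R^n)\subset L^{(q_*)'}(\mathbb R^n).\tag{4}
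$$
Constants $C$ depend only on $n,q,r,q_*$.

**Theorem.** *Let $u$ be a very weak solution in $Q_1^+$, with $u,F\in L^{q,r}(Q_1^+)$ and $f\in L^{q_*,r}(Q_1^+)$. Then $\nabla u\in L^{q,r}(Q_{1/2}^+)$, $u$ is a weak solution in $Q_{1/2}^+$, and*
$$
\|\nabla u\|_{Q_{1/2}^+}\le C\Big((1+|\alpha|^{q'})\,\|u\|_{Q_1^+}+\|f\|_{L^{q_*,r}(Q_1^+)}+\|F\|_{Q_1^+}\Big).\tag{5}
$$

For $n=3$ and scalar $\alpha\ge0$ this is the main theorem of Chen, Liang and Tsai [CLT1, Theorem 1.1].

### 1.2 Previous results

Interior estimates without the pressure are well known. They go back to Serrin's use of the vorticity equation [Se]; see [CSYT, Lemma A.2], and [DK] for variable coefficients. For $\alpha=0$ a flat boundary can be removed by reflection [BCG], and boundary estimates for second derivatives were proved by Dong, Kim and Phan [DKP]. The estimate (5) fails under the no-slip condition [CK]. For $\alpha>0$ it fails if $\nabla u$ is replaced by $\nabla^2u$ [CLT2].

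The proof in [CLT1] has two separate parts.

* For the estimate (§3 there), approximate vorticities are built from reflected mollifiers and the weights $e^{\alpha x_3/2}$, $e^{\alpha x_3/2}$, $e^{\alpha x_3}$, which are tuned to the boundary condition. A heat equation is derived for each component. The weights are then removed by a commutator estimate, and a div–curl estimate in a bounded domain is applied.
* For the weak formulation (§2.2 there), test fields are approximated using a mollifier modelled on the Robin Green function. They are then corrected with the Bogovskiĭ operator.

I know of two other proofs of the estimate, and both assume more regularity. The appendix of [CLT1] treats sufficiently regular solutions with $f=F=0$, using the Dirichlet, Poisson and Robin heat kernels of the half-space. Theorem 1.2 of [CLT3] covers $C^{1,1}$ boundaries in every dimension by means of a normal form of the vorticity, but it assumes that $u$ is already a weak solution.

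### 1.3 What is new

The contribution is the proof, which reduces the problem with friction to the interior problem. Suppose that $u'$ has a boundary value $\gamma(x',t)$, and set
$$
G_{in}=F_{in}-(\alpha\gamma)_i\quad(i<n),\qquad G_{ij}=F_{ij}\quad\text{otherwise}.\tag{6}
$$
Since $\gamma$ does not depend on $x_n$, we have $\operatorname{div}G=\operatorname{div}F$. The Navier condition becomes $\partial_nu_i+G_{in}=0$. Thus $u$ solves the *frictionless* problem with stress $G$, and it can be reflected. The interior estimate then bounds $\nabla u$ in terms of $\gamma$, which is of lower order.

The obstacle is that a very weak solution has no Sobolev trace to begin with. Lemma 1 supplies $\gamma$ by one explicit formula, and proves the weak formulation at the same time. It replaces the boundary constructions in both parts of the original proof. We need no exponential weights, commutators, half-space kernels, Bogovskiĭ operator or elliptic estimates in bounded domains. Arbitrary dimension, matrix friction without a sign condition, and the explicit dependence on $\alpha$ in (5) come at no extra cost.

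The individual devices are classical. Defining a trace by duality follows Lions and Magenes [LM], and our test field is a divergence-free boundary layer of the kind used by Kato [K]. Absorption by a trace inequality appears in the appendix of [CLT1]. Mollification in the tangential and time variables is used in [CLT3].

**Reflection.** Let $J=\operatorname{diag}(1,\dots,1,-1)$. We extend vector fields $v$ and matrix fields $G$ from $Q_R^+$ to $Q_R$ by
$$
\bar v(Jx,t)=Jv(x,t),\qquad \bar G(Jx,t)=JG(x,t)J .
$$

## 2. The boundary value of a very weak solution

Fix $h\in C_c^\infty([0,\frac12))$ with $h(s)=s^2/2$ near $0$, and let $h_\delta(s)=\delta^2h(s/\delta)$ for $0<\delta\le1$. For $a\in C_c^\infty(\Sigma_R;\mathbb R^{n-1})$ define
$$
E_\delta a=\big(-\dot h_\delta(x_n)\,a(x',t),\ \ h_\delta(x_n)\operatorname{div}_{x'}a(x',t)\big),
$$
where the dot denotes $d/ds$. This field is divergence free. On $\Sigma_R$ it vanishes, and its $x_n$-derivative is $(-a,0)$. Hence
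$$
E_\delta a\in\mathcal T_R,\qquad BE_\delta a=a.\tag{7}
$$

**Lemma 1.** *Let $u$ be a very weak solution in $Q_R^+$. Define a distribution $\gamma$ on $\Sigma_R$ by $\langle\gamma,a\rangle=L(E_1a)$.*

*(a) For every $\Phi\in\mathcal T_R$ we have $L(\Phi)=\langle\gamma,B\Phi\rangle$.*

*(b) If $\nabla u\in L^1(Q_\rho^+)$ for some $\rho\in[\frac12,R]$, then $\gamma$ is the trace of $u'$ on $\Sigma_\rho$, and $u$ is a weak solution in $Q_\rho^+$.*

*Proof.* (a) By (7), $B(\Phi-E_1B\Phi)=0$. So (2) gives $L(\Phi)=L(E_1B\Phi)=\langle\gamma,B\Phi\rangle$.

(b) By (1) and the divergence theorem, $\operatorname{div}u=0$ and $u_n=0$ on $\Sigma_\rho$. Integrating $u\cdot\Delta\Phi$ by parts in (a) therefore gives
$$
\langle\gamma,B\Phi\rangle=W(\Phi)-\int_{\Sigma_\rho}u'\cdot\partial_n\Phi'\qquad(\Phi\in\mathcal T_\rho).\tag{8}
$$
For $\Phi=E_\delta a$ with $a\in C_c^\infty(\Sigma_\rho;\mathbb R^{n-1})$, this reads
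$$
\langle\gamma,a\rangle=W(E_\delta a)+\int_{\Sigma_\rho}u'\cdot a .
$$
The field $E_\delta a$ and its first derivatives are bounded uniformly in $\delta$, and they vanish for $x_n>\delta$. So $W(E_\delta a)\to0$ as $\delta\to0$, and $\gamma=u'$ on $\Sigma_\rho$. With this value of $\gamma$, identity (8) is exactly (3) for $\Phi\in\mathcal T_\rho$.

Now let the test field $\Phi$ in (3) be only $C^1$. Since $\Phi_n=0$ on $\Sigma_\rho$, its reflection $\bar\Phi$ is Lipschitz and divergence free, with compact support in $Q_\rho$. Mollify $\bar\Phi$ in $(x,t)$ with a kernel that is even in $x_n$. This gives fields in $\mathcal T_\rho$ that converge to $\Phi$ uniformly, and whose first derivatives converge boundedly and pointwise in $Q_\rho^+$. Dominated convergence gives (3) for $\Phi$. ∎

## 3. The interior estimate

The next lemma is the known interior estimate, and involves no boundary. We include a proof for completeness. It uses two classical facts on $\mathbb R^n\times(-1,0)$.

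**(H) Maximal regularity for the heat equation** [HP], with time reversed. For $\varphi\in C_c^\infty(\mathbb R^n\times(-1,0))$, the function $\psi(t)=-\int_t^0e^{(s-t)\Delta}\varphi(s)\,ds$ is smooth, vanishes near $t=0$, and satisfies
$$
(\partial_t+\Delta)\psi=\varphi,\qquad \big\||\psi|+|\nabla\psi|+|\nabla^2\psi|\big\|_{L^{q',r'}}\le C\|\varphi\|_{L^{q',r'}} .
$$

**(CZ) The Calderón–Zygmund inequality.** If a vector field $w\in L^{q,r}$ has bounded support, then
$$
\|\nabla w\|_{L^{q,r}}\le C\|\operatorname{div}w\|_{L^{q,r}}+C\sum_{i<j}\|\partial_iw_j-\partial_jw_i\|_{L^{q,r}}
$$
whenever the right side is finite. After mollification in $x$, this follows from the identity $\Delta w_j=\partial_j\operatorname{div}w+\sum_i\partial_i(\partial_iw_j-\partial_jw_i)$ and the $L^q$ boundedness of the Riesz transforms [St, Chapters II–III].

**Lemma 2.** *Let $\frac12\le\rho<R\le1$, $v,G\in L^{q,r}(Q_R)$ and $g\in L^{q_*,r}(Q_R)$. Suppose that $\operatorname{div}v=0$ and*
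$$
\int_{Q_R}v\cdot(\partial_t+\Delta)\Psi+g\cdot\Psi-G:\nabla\Psi=0\tag{9}
$$
*for all divergence-free $\Psi\in C_c^\infty(Q_R)$. Then $\nabla v\in L^{q,r}(Q_\rho)$ and*
$$
\|\nabla v\|_{Q_\rho}\le C(R-\rho)^{-3}M,\qquad M=\|v\|_{Q_R}+\|g\|_{L^{q_*,r}(Q_R)}+\|G\|_{Q_R}.
$$

*Proof.* Put $K=(R-\rho)^{-3}$. Take a smooth cutoff $\zeta$ that equals $1$ on $Q_\rho$ and vanishes near the sides and bottom of $Q_R$, with derivatives of order at most $3$ bounded by $CK$. Extend $\zeta$ and $w=\zeta v$ by zero to $\mathbb R^n\times(-1,0)$.

Fix $i<j$. For scalar $\varphi$ let $D\varphi=e_i\partial_j\varphi-e_j\partial_i\varphi$, which is divergence free. With $\varphi,\psi$ as in (H), the field $\Psi=D(\zeta\psi)$ is admissible in (9), and
$$
(\partial_t+\Delta)\Psi=D\big(\zeta\varphi+2\nabla\zeta\cdot\nabla\psi+\psi\,(\partial_t+\Delta)\zeta\big).
$$
Consequently
$$
|(\partial_t+\Delta)\Psi-\zeta D\varphi|+|\Psi|+|\nabla\Psi|\le CK\big(|\varphi|+|\psi|+|\nabla\psi|+|\nabla^2\psi|\big).
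$$
Insert $\Psi$ in (9). Hölder's inequality, (H), and (4) for the term $g\cdot\Psi$ give
$$
\Big|\int w\cdot D\varphi\Big|\le CKM\|\varphi\|_{L^{q',r'}} .
$$
By duality, $\|\partial_iw_j-\partial_jw_i\|_{L^{q,r}}\le CKM$. The same bound holds for $\operatorname{div}w=v\cdot\nabla\zeta$. Now apply (CZ). ∎

## 4. Proof of the theorem

Fix the numbers
$$
U=\|u\|_{Q_1^+},\qquad N=U+\|f\|_{L^{q_*,r}(Q_1^+)}+\|F\|_{Q_1^+}.
$$

**Step 1. Reduction to bounded $\gamma$.** For $0<\varepsilon<\frac18$, let $\eta_\varepsilon(x',t)\ge0$ be a mollifier supported in $\{|x'|<\varepsilon,\ 0<t<\varepsilon\}$. Let $u_\varepsilon,f_\varepsilon,F_\varepsilon$ be the convolutions of $u,f,F$ with $\eta_\varepsilon$ in the variables $(x',t)$ only. They are defined in $Q_{7/8}^+$, and their norms there do not exceed those of $u,f,F$ in $Q_1^+$.

The associated functional is $L_\varepsilon(\Phi)=L(\check\eta_\varepsilon*\Phi)$, where $\check\eta_\varepsilon(z)=\eta_\varepsilon(-z)$. Convolution with $\check\eta_\varepsilon$ maps $\mathcal T_{7/8}$ into $\mathcal T_1$ and commutes with $\nabla$, $B$ and $E_1$. Hence $u_\varepsilon$ is a very weak solution in $Q_{7/8}^+$ with forces $f_\varepsilon,F_\varepsilon$. Its boundary value $\gamma_\varepsilon$ from Lemma 1 satisfies
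$$
|\langle\gamma_\varepsilon,a\rangle|=\big|L\big(E_1(\check\eta_\varepsilon*a)\big)\big|\le CN\|\check\eta_\varepsilon*a\|_{C^3}\le CN\|\eta_\varepsilon\|_{C^3}\|a\|_{L^1}.
$$
Thus $\gamma_\varepsilon\in L^\infty(\Sigma_{7/8})$. The size of this bound will not be used.

We shall show that
$$
\|\nabla u_\varepsilon\|_{Q_{1/2}^+}\le C\big(N+|\alpha|^{q'}U\big).\tag{10}
$$
This proves the theorem. Indeed, $u_\varepsilon\to u$ in $L^{q,r}(Q_{1/2}^+)$, so (10) and weak compactness give $\nabla u\in L^{q,r}(Q_{1/2}^+)$ and (5). Then $u$ is a weak solution in $Q_{1/2}^+$ by Lemma 1(b). From now on we drop the index $\varepsilon$.

**Step 2. Reflection.** Define $G$ on $Q_{7/8}^+$ by (6). Given a divergence-free $\Psi\in C_c^\infty(Q_{7/8})$, put
$$
\Phi(x,t)=\Psi(x,t)+J\Psi(Jx,t).
$$
This field is divergence free, with $\Phi'$ even and $\Phi_n$ odd in $x_n$. So its restriction to $\{x_n\ge0\}$ lies in $\mathcal T_{7/8}$, and $B\Phi=\alpha^T\Phi'$. By Lemma 1(a),
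$$
L(\Phi)=\int_{\Sigma_{7/8}}\alpha\gamma\cdot\Phi'=-\int_{Q_{7/8}^+}\alpha\gamma\cdot\partial_n\Phi'.
$$
Substituting $x\mapsto Jx$ in the lower half of the cylinder, and then using this identity, we get
$$
\int_{Q_{7/8}}\bar u\cdot(\partial_t+\Delta)\Psi+\bar f\cdot\Psi-\bar G:\nabla\Psi
=\int_{Q_{7/8}^+}u\cdot(\partial_t+\Delta)\Phi+f\cdot\Phi-G:\nabla\Phi=0 .
$$
In the same way, (1) applied to $\psi(x,t)+\psi(Jx,t)$ with $\psi\in C_c^\infty(Q_{7/8})$ shows that $\operatorname{div}\bar u=0$ in $Q_{7/8}$.

So Lemma 2 applies to $(\bar u,\bar f,\bar G)$. With $X(\rho)=\|u\|_{Q_\rho^+}+\|\nabla u\|_{Q_\rho^+}$, it gives
$$
X(\rho)\le C(R-\rho)^{-3}\big(N+|\alpha|\,\|\gamma\|_{\Sigma_R}\big),\qquad \tfrac12\le\rho<R\le\tfrac78.\tag{11}
$$

**Step 3. Absorption.** Since $\gamma$ is bounded, (11) shows that $X(\frac34)<\infty$. By Lemma 1(b), $\gamma$ is then the trace of $u'$ on $\Sigma_{3/4}$. For $\frac12\le R\le\frac34$ and a.e. $(x',t)\in\Sigma_R$, the fundamental theorem of calculus gives
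$$
|\gamma|^q\le\frac1R\int_0^R|u|^q\,dx_n+q\int_0^R|u|^{q-1}|\partial_nu|\,dx_n .
$$
Integrate in $x'$ and apply Hölder's inequality, first in $x$ and then in $t$. This yields
$$
\|\gamma\|_{\Sigma_R}\le C\,U^{1/q'}X(R)^{1/q}.\tag{12}
$$

Let
$$
S=\sup_{1/2\le\rho<3/4}\big(\tfrac34-\rho\big)^{3q'}X(\rho),
$$
which is finite. Given $\rho\in[\frac12,\frac34)$, let $R$ be the midpoint of $\rho$ and $\frac34$, and put $d=R-\rho=\frac34-R$. Since $3q'-3=3q'/q$, estimates (11) and (12) give
$$
(2d)^{3q'}X(\rho)\le CN+C|\alpha|\,U^{1/q'}\big(d^{3q'}X(R)\big)^{1/q}.
$$
Taking the supremum over $\rho$ and using Young's inequality, we obtain
$$
S\le CN+C|\alpha|\,U^{1/q'}S^{1/q}\le CN+C|\alpha|^{q'}U+\tfrac12S .
$$
Hence $X(\frac12)\le4^{3q'}S\le C(N+|\alpha|^{q'}U)$. This proves (10), and with it the theorem. ∎

**Remark.** The radii $\frac12<\frac34<\frac78$ may be replaced by any three increasing radii in $[\frac12,1)$, with $\varepsilon$ small enough and $C$ depending on the radii. Thus $\nabla u\in L^{q,r}(Q_\rho^+)$ for every $\rho<1$, and (3) holds for every test field compactly supported in $Q_1^+\cup\Sigma_1$.

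## References

Numbered statements in [CLT1] and [CLT3] refer to the arXiv versions.

* **[BCG]** H. Beirão da Veiga, F. Crispo, C. R. Grisanti, *On the reduction of PDE's problems in the half-space, under the slip boundary condition, to the corresponding problems in the whole space*, arXiv:1008.3252.
* **[CK]** T. Chang, K. Kang, *Local regularity near boundary for the Stokes and Navier–Stokes equations*, arXiv:2110.07162.
* **[CLT1]** H. Chen, S. Liang, T.-P. Tsai, *Gradient estimates for the non-stationary Stokes system with the Navier boundary condition*, arXiv:2306.16480.
* **[CLT2]** H. Chen, S. Liang, T.-P. Tsai, *Poisson kernel and blow-up of the second derivatives near the boundary for Stokes equations with Navier boundary condition*, arXiv:2406.15995.
* **[CLT3]** H. Chen, S. Liang, T.-P. Tsai, *The local regularity theory for the Stokes and Navier–Stokes equations near the curved boundary*, arXiv:2510.13028.
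* **[CSYT]** C.-C. Chen, R. M. Strain, H.-T. Yau, T.-P. Tsai, *Lower bound on the blow-up rate of the axisymmetric Navier–Stokes equations*, Int. Math. Res. Not. (2008), rnn016.
* **[DK]** H. Dong, H. Kwon, *Interior and boundary mixed norm derivative estimates for nonstationary Stokes equations*, arXiv:2308.09220.
* **[DKP]** H. Dong, D. Kim, T. Phan, *Boundary Lebesgue mixed-norm estimates for non-stationary Stokes systems with VMO coefficients*, arXiv:1910.00380.
* **[HP]** M. Hieber, J. Prüss, *Heat kernels and maximal $L^p$–$L^q$ estimates for parabolic evolution equations*, Comm. Partial Differential Equations 22 (1997), 1647–1669.
* **[K]** T. Kato, *Remarks on zero viscosity limit for nonstationary Navier–Stokes flows with boundary*, in Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 85–98.
* **[LM]** J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
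* **[Se]** J. Serrin, *On the interior regularity of weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 9 (1962), 187–195.
* **[St]** E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
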